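# RIGOROUS THEORY OF THE PAIR CORRELATIONS OF A DEFECT-FREE HARD-SPHERE CRYSTAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the angular-averaged pair correlation $\tilde g(r)$ of the FCC hard-sphere crystal at fixed density near close packing, uniformly in the size of the system. The hard cores are treated exactly. Defects and large strains are excluded by a loose cutoff on relative displacements. We prove that the crystal has long-range translational order and that every peak of $\tilde g(r)$, however distant, has a width of the order of the free gap. The mean-distance sum rule of Rascón, Mederos and Navascués holds with a quadratic error, and their factorization of the distant peaks is asymptotically exact. Their Gaussian first peak is not exact: a gap $x$ times the typical one has probability $\exp[-\Theta(x^3)]$. Except in the rate of factorization, the constants do not depend on the cutoff.

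---

Perturbation theories of simple solids need the pair structure of the hard-sphere (HS) crystal, in the form of the angular average $\tilde g(r)$ of the two-body density. This function was first known through fits to simulations [1]. Rascón, Mederos and Navascués (RMN) [2] obtained it by comparison with $\tilde g_0(r)$, the same average of the product of one-body densities. They made three hypotheses: the peaks are Gaussians of finite width, the peaks beyond the first are those of $\tilde g_0$, and the first peak has the same mean distance as that of $\tilde g_0$. The agreement with simulation is very good, but the errors are not controlled.

Later work has treated crystal correlations by integral equations [3] and by fundamental measure theory [4], which are also approximate. The exact theory of Salsburg and Wood [5] takes the close-packing limit first, so that the allowed configurations form a convex polytope. At any lower density the allowed region is not convex. For that case Gaál [6] proved orientational order in a near-lattice ensemble, which does not bound the widths of distant peaks. Renormalization results for non-convex elasticity [7] concern perturbations of a harmonic crystal, and hard spheres have no harmonic limit. To our knowledge, none of the RMN hypotheses has been decided at fixed density in the thermodynamic limit. Here we examine all three for the defect-free crystal.

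Take spheres of unit diameter, labelled by the sites $\mathbf R_i$ of a periodic FCC lattice with unit bond length and $N=4L^3$ sites. Write their positions as

$$\mathbf r_i=a(\mathbf R_i+\varepsilon u_i),\qquad a=(\rho_{cp}/\rho)^{1/3},\qquad \varepsilon=\tfrac12(1-a^{-2}),$$

with $\sum_i u_i=0$. Here $\rho_{cp}$ is the close-packing density, and $\varepsilon\simeq a-1$ is the free gap. For a nearest-neighbour bond $e=(i,j)$ with unit vector $n_e$, put $\nabla_eu=u_j-u_i$ and $D_eu=n_e\cdot\nabla_eu$. The reduced gap is exactly

$$h_e\equiv\frac{r_{ij}^2-1}{a^2-1}=s_e+\frac\varepsilon2|\nabla_eu|^2,\qquad s_e=1+D_eu. \tag{1}$$

We define the defect-free crystal as a restricted ensemble, in the spirit of Ref. [8]. Let $d_{ij}$ be the periodic distance between sites. For a large number $M$, let $K$ be the convex set

$$|u_i^\alpha-u_j^\alpha|\le 2M+d_{ij}/3\qquad\text{for all } i,j \text{ and } \alpha=1,2,3. \tag{2}$$

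This excludes defects and limits macroscopic strains and rotations. It still allows distant spheres to move by many lattice spacings relative to each other. When $\varepsilon M$ is small, only nearest neighbours can touch. The canonical measure $\mu$ is then uniform on $\Omega=\{u\in K:\text{ all }h_e\ge0\}$, and $\langle\cdot\rangle$ denotes its average.

For a non-zero lattice vector $\mathbf R$ in the box, let $p_{\mathbf R}$ be the distribution of $a|\mathbf R+\varepsilon(u_{\mathbf R}-u_0)|$. Let $p^0_{\mathbf R}$ be the same with $u_{\mathbf R}$ and $u_0$ drawn independently. The peaks of Ref. [2] are

$$4\pi\rho r^2\tilde g^{(k)}(r)=\sum_{\mathbf R\in\text{shell }k}p_{\mathbf R}(r),$$

and likewise for $\tilde g_0^{(k)}$ with $p^0_{\mathbf R}$. We compare peaks by the Kantorovich distance $W_1$, the largest difference between the averages they give to a potential of slope at most one.

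**Theorem.** *There are absolute positive constants $M_0,c,C$ such that the following holds whenever $M\ge M_0$, $0<\varepsilon\le e^{-M^5}$, and $L\ge M^6$ is a power of two.*

*(i) For all sites $i,j$ and all $t>0$,*

$$\mu(|u_i-u_j|>t)\le Ce^{-ct^{3/2}}. \tag{3}$$

*The standard deviation of every $p_{\mathbf R}$ lies between $c\varepsilon$ and $C\varepsilon$.*

*(ii) The means of $p_{\mathbf R}$ and $p^0_{\mathbf R}$ both lie between $a|\mathbf R|$ and $a|\mathbf R|+C\varepsilon^2/|\mathbf R|$.*

*(iii) For $0<\tau\le1$, at most $e^{CM^4}\tau^{-7}$ vectors $\mathbf R$ have $W_1(p_{\mathbf R},p^0_{\mathbf R})>\tau\varepsilon$.*

*(iv) The first peak obeys*

$$c\,e^{-Cx^3}\le\mu(h_e>x)\le Ce^{-cx^3}. \tag{4}$$

*The upper bound holds for all $x\ge0$, and the lower bound for $0\le x\le M/3$.*

The size $L$ may tend to infinity at fixed density. By Eq. (3), the normalized Bragg intensity $\langle|N^{-1}\sum_je^{i\mathbf G\cdot\mathbf r_j}|^2\rangle$ at a reciprocal vector $\mathbf G$ is at least $1-C\varepsilon^2G^2$. Equation (3) also shows that the cutoff is rarely felt. Summing it over $j$ gives

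$$\mu\big(|u_i^\alpha-u_j^\alpha|>M+d_{ij}/6\ \text{ for some } j,\alpha\big)\le Ce^{-cM^{3/2}}. \tag{5}$$

The physics behind the proof is as follows. To impose a fluctuation, we map $\Omega$ onto the configurations that display it, at a cost in entropy. A bond in contact resists this deformation, and every bond comes into contact, so the cost bounds an elastic energy. The curvature of the spheres gives a destabilizing term, but it carries a factor $\varepsilon$ and can be absorbed. We absorb it with crude estimates that depend on $M$. We then remove $M$ by letting only typical regions of the crystal carry the load.

Below, $c$ and $C$ are absolute constants and $B$ is any quantity of the form $e^{CM^4}$; all may change from line to line. Thus $\varepsilon B$ is as small as we wish if $M_0$ is large. Functions of $u$ are extended so as to be invariant under uniform translations, and $\partial$ is the gradient in $u$. On $K$,

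$$|\nabla_eu|\le4M,\qquad h_e\le5M,\qquad 0\le h_e-s_e\le\gamma\equiv8\varepsilon M^2.$$

We begin with four geometrical facts. First, every periodic field $\xi$, with mean $\bar\xi$, obeys

$$c\,\|\xi-\bar\xi\|_{\ell^6}^2\le\sum_e|\nabla_e\xi|^2\le C\sum_e(D_e\xi)^2. \tag{6}$$

The left inequality is the discrete Sobolev inequality in three dimensions. The right one is Korn's inequality, which is checked in Fourier space. Any three independent bond vectors generate the lattice. Hence, unless $k$ is a reciprocal vector, the directions with $e^{ik\cdot n}=1$ are coplanar. So are the directions orthogonal to a given polarization, and two planes contain at most five of the six directions. The same argument with $k\cdot n=0$ covers $k\to0$, and compactness gives the constant.

Second, the lattice is tiled by face-sharing tetrahedra and octahedra, each infinitesimally rigid. For a cube $Q$ of fixed side at least 6, let $mQ$ be its concentric $m$-fold enlargement. There is then an infinitesimal rigid motion $w_Q$ with

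$$|\xi-w_Q|\le Cd_Q\ \text{ on }3Q,\qquad d_Q=\sum_{b\subset4Q}|D_b\xi|. \tag{7}$$

Third, for $u\in K$ define the Lipschitz envelope $v_i^\alpha=\max_j(u_j^\alpha-d_{ij}/3)-M$. Each component of $v$ is $\frac13$-Lipschitz on the lattice, and

$$|u_i^\alpha-v_i^\alpha|\le M,\qquad \tfrac12\le s_e(v)\le\tfrac32,\qquad 0\le\partial v_i^\alpha/\partial u_i^\alpha\le1. \tag{8}$$

Any field whose components are within $M$ of those of $v$ belongs to $K$.

Fourth, one bond can be opened or closed with little compression of the others. Let $\mathbf c$ be the midpoint of $e$ and $d_i=|\mathbf R_i-\mathbf c|$. The field $(\mathbf R_i-\mathbf c)/d_i$ is the gradient of a convex function, so all its $D_b$ are non-negative. If its values at the two ends of $e$ are replaced by $\mathbf c-\mathbf R_i$, then $D_e=-1$, while the adjacent bonds have $D_b\ge(\sqrt3-1)/2$. Multiply these two fields by $\min\{1,(2-d_i/\ell)_+\}$, with $\ell\ge2$. We obtain fields $\eta^\pm$ of range $2\ell$ with

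$$|\eta^\pm|\le1,\qquad D_e\eta^+=2,\qquad D_e\eta^-=-1,\qquad D_b\eta^\pm\ge-1/\ell\quad(b\ne e). \tag{9}$$

Next we estimate local fluctuations by enclosing $\Omega$ between two polytopes, as in Ref. [5]. Let $\mu_*$ be uniform on $K_*=\{u\in K:\text{ all }\sigma_e\ge0\}$, where $\sigma_e=s_e+\gamma$. Since $K_*/(1+\gamma)\subset\Omega\subset K_*$, we have $\mu\le e^{3N\gamma}\mu_*$.

Suppose that, for every $m$, any $m$ translates of an event $E$ at mutual distances above $R\ge1$ occur together with $\mu_*$-probability at most $q^m$. Choose $n\ge cN/R^3$ such translates, and let $\nu$ count those that occur. Jensen's inequality gives

$$n\mu(E)\le\ln\langle e^\nu\rangle\le3N\gamma+n(e-1)q,$$

and therefore

$$\mu(E)\le2q+C\gamma R^3. \tag{10}$$

To study $\mu_*$, let $Z(t)$ be the volume of $\{u\in K:\ \sigma_e+t_e\ge0\text{ for all }e\}$, with one sphere held fixed. By Prékopa's theorem [9], $\ln Z$ is concave. All bonds are equivalent by symmetry, so $\ln Z$ has a supporting plane at $t=0$ with equal slopes:

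$$Z(t)\le Z(0)\exp\Big(f\sum_et_e\Big),\qquad c\le f\le\tfrac12. \tag{11}$$

To get the upper bound on $f$, take all $t_e=-(1+\gamma)\theta$. Scaling gives $Z(t)\ge(1-\theta)^{3N}Z(0)$, and we let $\theta\downarrow0$.

For the lower bound, use the components of $u$ along three independent bond directions as coordinates. On each closed row of $2L$ bonds, the $\sigma_e$ are non-negative with sum $2L(1+\gamma)$. The remaining coordinate of the row ranges over a length at most $CL$. Hence $Z(0)\le C^N$. If all $t_e=t\le M$, the polytope contains the cube $|u_i^\alpha|\le t/3$. A large fixed $t$ now gives $f\ge c$.

Equation (11) has two consequences. With negative arguments it reads $\mu_*(\sigma_e\ge t_e\ \forall e)\le e^{-f\sum t_e}$ for $t_e\ge0$. Integrating, we find for any set $E$ of bonds

$$\Big\langle\exp\Big(\tfrac f2\sum_{e\in E}\sigma_e\Big)\Big\rangle_*\le2^{|E|}. \tag{12}$$

Now let $I$ be a set of mutually non-adjacent sites, with one bond $e_i$ chosen at each. For $\beta\ge\gamma$ and $S\ge1$,

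$$\mu_*\big(\forall i\in I:\ s_{e_i}\le\beta,\text{ and } s_b\le S\text{ on all bonds at }i\big)\le(C\beta S^2)^{|I|}. \tag{13}$$

Indeed, with the other spheres fixed, the event has volume at most $(C\beta S^2)^{|I|}$. It remains to bound the volume of the projection of $K_*$ on the other coordinates. Each $u_i$ can be moved through a unit cube directed towards $v_i$ without leaving $K$, and this changes its twelve $s_b$ by less than 2. By Eq. (11) the projection therefore has volume at most $e^{24f|I|}Z(0)$.

We can now prove the upper bound in (iv). In a close-packed plane, consider a lattice hexagon of side $m$, with vertices at $mn_1,\dots,mn_6$ from its centre. Since $n_{l-1}+n_{l+1}=n_l$, telescoping gives the exact sum rule

$$\sum_{\text{six spokes}}\sigma_b=\sum_{\text{rim}}\sigma_b. \tag{14}$$

Average this over $k<m\le2k$. On $K_*$, the sum of $\sigma_b$ along any row segment of at most $2k$ bonds is then at most $1/k$ times the sum over a filled hexagon of side $2k$. The hexagon may lie in either of the two close-packed planes through the row.

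Apply this first to the bond $e$. Then apply it, with $2k$ in place of $k$, to every row of the resulting hexagon, using the other plane through that row. Parallel rows give disjoint planes, and there are three row directions. Hence

$$\sigma_e\le\frac3{2k^2}\sum_{b\text{ within }6k\text{ of }e}\sigma_b. \tag{15}$$

A gap $h_e>x$ thus forces the last sum to exceed $2k^2x/3$. By Eq. (12), the hypothesis of Eq. (10) holds with $R=Ck$ and $q=2^{Ck^3}e^{-fk^2x/3}$. For large $x\le5M$ choose $k=\lfloor cx\rfloor$ with $c$ small. This gives

$$\mu(h_e>x)\le2e^{-cx^3}+C\gamma x^3.$$

The second term is at most $Ce^{-x^3}$, because $\gamma\le8M^2e^{-M^5}$. Since $h_e\le5M$, the upper bound in Eq. (4) follows for all $x$.

We turn to the relation between ordinary averages and averages at contact. The direction $-u$ points strictly inwards at every active constraint, so $\Omega$ is a Lipschitz domain. Let $\langle F\rangle_e=\langle F\delta(h_e)\rangle$ denote the integral over the face $h_e=0$ with weight $1/(|\Omega||\partial h_e|)$. Call a Lipschitz field $Y(u)$ admissible if $u+tY\in K$ for small $t>0$. For such a field and $W\ge0$, the divergence theorem gives

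$$\langle W\,\mathrm{div}\,Y\rangle+\sum_b\langle W\,Y\cdot\partial h_b\rangle_b\le\langle|Y\cdot\partial W|\rangle. \tag{16}$$

Fix $e$ and put

$$\chi_i=\min\{1,e^{(25-d_i)/16M}\},\qquad X_i=\chi_i(v_i-u_i),\qquad X'=X+3\eta^-,$$

with $\ell=12$ in $\eta^-$. By Eq. (8), both $X$ and $X'$ are admissible and have divergence at least $-3\sum_i\chi_i\ge-CM^3$. For a bond $b=(i,j)$,

$$D_bX=\chi_i[s_b(v)-s_b(u)]+(\chi_j-\chi_i)\,n_b\cdot(v_j-u_j).$$

The last term has modulus at most $\chi_i/10$. At contact $s_b(u)\le0$, and the non-linear part of $h_b$ contributes only $O(\varepsilon M^2\chi_i)$. Therefore $X\cdot\partial h_b\ge\chi_i/3$ on every face $b$. By Eq. (9), $X'\cdot\partial h_b\ge0$ on every face $b\neq e$, and $X'\cdot\partial h_e\le-1$ throughout $\Omega$. With $\lambda=1+3\sum_i\chi_i$, the field $e^{-\lambda h_e}X'$ consequently has divergence at least $e^{-\lambda h_e}\ge1/B$.

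We use $X$ and $e^{-\lambda h_e}X'$ in Eq. (16), with $W=\Phi(F)$ and $\Phi(t)=\sqrt{1+t^2}-1$. This even convex function satisfies

$$\begin{gathered}\Phi(t+t')\le2\Phi(t)+2\Phi(t'),\qquad t^2\le(2+|t|)\Phi(t),\\ |\Phi'(F)\,t|\le\theta\,\Phi(F)+3\Phi(t)/\theta\qquad(0<\theta\le1).\end{gathered} \tag{17}$$

The last inequality lets us absorb the term $|Y\cdot\partial W|$. The two fields give, respectively,

$$\langle\Phi(F)\rangle_e\le B\big[\langle\Phi(F)\rangle+\mathcal E_e(F)\big], \tag{18}$$

$$\langle\Phi(F)\rangle\le B\big[\langle\Phi(F)\rangle_e+\mathcal E_e(F)\big], \tag{19}$$

where $\mathcal E_e(F)=\sum_{j,\alpha}\chi_j\langle\Phi(\partial F/\partial u_j^\alpha)\rangle$.

To obtain a version of Eq. (19) free of $M$, we need a local rearrangement. Given $y\ge1$, $0<\beta\le1$ and $0<\beta'\le1/8$, put

$$\ell=100y/\beta,\qquad \omega_i=\big(\tfrac14\min\{1,e^{3-d_i/\ell}\}-\beta'\big)_+.$$

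Suppose that, on all bonds touching the support of $\omega$, we have $s_b(u)\ge\beta'$, and that a field $z$ obeys $|z|\le y$ and $D_bz\ge\beta-2s_b(u)$ there. For $0\le t\le y$ define

$$u^\pm=u+\omega z+t\eta^\pm. \tag{20}$$

Along a bond, $|\omega_j-\omega_i|\le2(\omega_i+\beta')/\ell$. On bonds touching the support of $\eta^\pm$, the weight $\omega$ is constant and at least $1/8$. Hence every affected bond $b\ne e$ has

$$s_b(u^\pm)\ge(1-2\omega_i)\beta'+\omega_i\beta-\frac\beta{50}(\omega_i+\beta')-\frac{2\beta}{25}\,\omega_i\ge\frac{\beta'}4. \tag{21}$$

Let $\bar u_i$ be the average of $u$ over the five sites $\mathbf R_i+m(\sqrt2,0,0)$, $|m|\le2$. For a large constant $S$, call a bond *regular* if

$$S^{-40}\le s_b(u)\le S\qquad\text{and}\qquad s_b(\bar u)\ge S^{-10}.$$

Partition the box into equal cubes of whole lattice cells, with side between $4S^{12}$ and $8S^{12}$. A cube $Q$ is *good* if all bonds in $5Q$ are regular, and *bad* otherwise.

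A bad cube is of one of three types. In the first, some $s_b$ in $7Q$ exceeds $S$. In the other two none does, and either some $s_b$ is below $S^{-40}$, or five parallel bonds at non-adjacent sites have $s_b\le9S^{-10}$. By Eqs. (11) and (13), any $m$ cubes with well separated enlargements are all of a given type with $\mu_*$-probability at most

$$\big[CS^{36}\max\{e^{-fS},S^{-38},S^{-40}\}\big]^m.$$

The bracket tends to zero as $S\to\infty$. Among any $n$ cubes a fixed fraction are well separated, and if these are bad, a third of them share a type. We can therefore fix $S$, once and for all, so that any $n$ given cubes are bad with $\mu_*$-probability at most $100^{-n}$. Constants, including $M_0$, may from now on depend on this $S$. Each cube touches 26 others, so Eq. (10) gives

$$\mu(\text{a chain of }k\text{ distinct touching bad cubes starts at }Q)\le2e^{-k}+C\gamma k^3. \tag{22}$$

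Let $G_e$ be the event that all bonds within distance $S^{12}$ of $e$ are regular. It holds for every bond in $4Q$ when $Q$ is good. We claim that

$$\langle\Phi(F)1_{G_e}\rangle\le C\big[\langle\Phi(F)\rangle_e+\mathcal E^0_e(F)\big], \tag{23}$$

where $\mathcal E^0_e$ is $\mathcal E_e$ with $\chi_j$ replaced by the indicator of $d_j\le S^{12}$.

To prove this, take $u\in G_e$. Since $\bar u-u$ vanishes for rigid motions, Eq. (7) gives $|\bar u-u|\le C_1S$ within distance $S^{12}/2$ of $e$, with $C_1$ independent of $S$. Use Eq. (20) with

$$z=\bar u-u+\frac{y_0}M(v-u),\qquad y_0=(C_1+24)S+1,$$

and with $y=3y_0$, $t=3S$, $\beta=S^{-10}$, $\beta'=S^{-40}$. The support $I$ of $\omega$ has radius $O(S^{11}\ln S)$, so the hypotheses hold for $M\ge y_0$. Besides Eq. (21), we get

$$s_e(u^-)\le-2,\qquad |u_i^{-\alpha}-v_i^\alpha|\le M-\omega_i.$$

Now fix the spheres outside $I$. On a ball of fixed radius around $u^-$, the constraint $h_e\ge0$ is violated and all others hold. Let $P$ be the convex hull of this ball and of all points of $G_e$ with the given exterior. Its diameter is bounded, as one sees by summing the $s_b$ along rows. It lies in $K$, and $s_b\ge0$ on it for every $b\ne e$ touching $I$. Thus $P\cap\Omega=P\cap\{h_e\ge0\}$.

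The function $W=\Phi(F)1_{h_e\ge0}$ vanishes on the ball. The $L^1$ Poincaré inequality on the convex set $P$ bounds $\int_PW$ by $C$ times the total variation of $W$, which includes its jump at $h_e=0$. Absorbing the gradient term by Eq. (17) and integrating over the exterior proves Eq. (23).

By strict approximation [10], Eqs. (18), (19) and (23) extend to functions of bounded variation. Boundary values are then traces, and on the singular part of a derivative $\Phi(t)$ is read as $|t|$.

We come to the central step. It adapts the transport proofs of Refs. [11,12] to the non-convex set $\Omega$. Let $A\subset\Omega$ have $\mu(A)=e^{-H}>0$. By the theorems of Brenier and McCann [13], there is a gradient $T$ of a convex function that carries $\mu$ to $\mu(\cdot|A)$, and $\det\partial T=e^{-H}$ almost everywhere. The map $T$ has bounded variation, the singular part of its derivative is positive semidefinite, and its boundary trace takes values in the closed set $\Omega$. Put $\xi=T(u)-u$ and

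$$\begin{aligned}\mathcal D&=\langle\mathrm{tr}\,\Phi(\partial\xi)\rangle,&\qquad \mathcal C&=\sum_e\langle h_e(T)\rangle_e,\\ \mathcal V&=\sum_e\langle|\nabla_e\xi|^2\rangle,&\mathcal N&=\sum_e\langle|\nabla_e\xi|^2\rangle_e.\end{aligned}$$

All four quantities are finite and non-negative. On the faces of $K$, the field $\xi$ does not point outwards. On the face $e$, Eq. (1) gives

$$\xi\cdot\partial h_e=h_e(T)-\tfrac\varepsilon2|\nabla_e\xi|^2.$$

The divergence theorem yields $\langle\mathrm{div}\,\xi\rangle\le-\mathcal C+\varepsilon\mathcal N/2$. Subtract $\ln\det(1+\partial\xi)=-H$, and use $t-\ln(1+t)\ge c\,\Phi(t)$ for each eigenvalue. The result is

$$c\,\mathcal D+\mathcal C\le H+\tfrac\varepsilon2\,\mathcal N. \tag{24}$$

The last term is the effect of the curvature of the spheres.

To absorb it, note that a symmetric matrix $U$ with eigenvalues $\lambda_m$ and orthonormal eigenvectors $\psi_m$ obeys

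$$|U_{kl}|\le\sum_m|\lambda_m|\,(\psi_{mk}^2+\psi_{ml}^2)/2.$$

By Jensen's inequality, the sum of $\Phi(U_{kl})$ over entries in distinct rows and distinct columns is at most $\mathrm{tr}\,\Phi(U)$. Apply this to $\partial\xi_i^\alpha/\partial u_j^\beta$, for each fixed $\alpha,\beta$ and each fixed offset $\mathbf R_j-\mathbf R_i$. If $F_e$ is $D_e\xi$ or a component of $\nabla_e\xi$, we obtain

$$\sum_e\mathcal E_e(F_e)\le CM^3\mathcal D,\qquad\sum_e\mathcal E^0_e(F_e)\le C\mathcal D.$$

On the face $e$ we have $|D_e\xi|\le h_e(T)+8\varepsilon M|\nabla_e\xi|$, so

$$\sum_e\langle\Phi(D_e\xi)\rangle_e\le2\mathcal C+\varepsilon\mathcal N.$$

Also $F_e^2\le CM\Phi(F_e)$, since $|F_e|\le8M$. Equation (18), and Eq. (19) combined with Korn's inequality, now give

$$\mathcal N\le B(\mathcal V+\mathcal D),\qquad\mathcal V\le B(\mathcal C+\varepsilon\mathcal N+\mathcal D).$$

Because $\varepsilon B$ is small, $\mathcal N\le B(\mathcal C+\mathcal D)$. The last term of Eq. (24) is then absorbed, and $\mathcal C+\mathcal D+\varepsilon\mathcal N\le CH$. Together with Eq. (23), this gives the two elastic bounds

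$$\mathcal V\le BH,\qquad\sum_e\langle\Phi(D_e\xi)1_{G_e}\rangle\le CH. \tag{25}$$

We shall also need a bound for a single bond. Under $\mu(\cdot|A)$, the event $h_e>x$ has probability at most $Ce^{H-cx^3}$. Since $D_e\xi=s_e(T)-s_e(u)$,

$$\langle(D_e\xi)^2\rangle^{1/2}\le C(1+H)^{1/3}. \tag{26}$$

The second bound in Eq. (25) is free of $M$ but omits the bad regions, which we now fill in. Group touching bad cubes into clusters. Call a cluster small if its diameter, counted in cubes, is at most $M^5$. The *hull* of a small cluster consists of the cluster and the cubes that it cuts off from the exterior, for paths through faces. The cubes outside a hull that touch it also touch the cluster, so they are good. They form a connected shell [14]. It follows that two hulls are either nested or do not touch, and we keep the maximal ones.

Let $\kappa_x$ be one plus the largest diameter of a hull within five cubes of the site or bond $x$, with $\kappa_x=1$ if there is none. By Eq. (22) and the smallness of $\gamma$,

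$$\langle\kappa_x^{20}\rangle\le C,\qquad\mu(x\text{ lies in a cluster that is not small})\le e^{-M^5/3}. \tag{27}$$

For touching cubes, $w_Q-w_{Q'}$ is affine and at most $C(d_Q+d_{Q'})$ on $Q$, by Eq. (7). On a connected set $\mathcal S$ of cubes of diameter at most $k$, containing $Q_0$, we therefore have

$$|\xi-w_{Q_0}|\le Ck\sum_{Q\in\mathcal S}d_Q. \tag{28}$$

Define $\tilde\xi=\xi$ outside the hulls. In each hull put $\tilde\xi=w_{Q_0}$, where $Q_0$ is a cube of its shell.

Fix $i,j,\alpha$. By Eq. (6) and duality, there are non-random numbers $J_e$, with $\sum_eJ_e^2\le C$, such that for every periodic field

$$\tilde\xi_i^\alpha-\tilde\xi_j^\alpha=\sum_eJ_eD_e\tilde\xi.$$

Bonds inside a hull contribute nothing to this sum. Bonds meeting a cluster that is not small contribute on average at most $Ce^{-M^5/6}\mathcal V^{1/2}\le CH^{1/2}$. Bonds leaving a hull are bounded by Eq. (28), applied to the shell. Every other bond $b$ satisfies $G_b$. The last two classes together contribute at most

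$$\sum_b\hat J_b|D_b\xi|1_{G_b},\qquad\hat J_b=C\kappa_b\sum_{e:\ d(e,b)\le C\kappa_b}|J_e|.$$

By Eq. (27),

$$\langle\hat J_b^4\rangle^{1/4}\le C\sum_e|J_e|\,[1+d(e,b)]^{-4}.$$

This kernel is summable, so $\sum_b\langle\hat J_b^4\rangle^{1/2}\le C$. The Schwarz inequality and Eqs. (17), (25) and (26) then give

$$\sum_b\langle\hat J_b|D_b\xi|1_{G_b}\rangle\le\Big[CH\sum_b\big\langle\hat J_b^2(2+|D_b\xi|)\big\rangle\Big]^{1/2}\le C(1+H)^{2/3}.$$

Finally, Eq. (28) applied to a hull together with its shell gives

$$|\xi_i-\tilde\xi_i|\le C\kappa_i\sum_{b:\ d(b,i)\le C\kappa_i}|D_b\xi|.$$

By Eqs. (26) and (27), its average is at most $C(1+H)^{1/3}$. The same holds at $j$. Altogether,

$$\langle\xi_i^\alpha-\xi_j^\alpha\rangle\le C(1+H)^{2/3}. \tag{29}$$

The statements of the theorem now follow. Take $A=\{u_i^\alpha-u_j^\alpha>t\}$, if this event has positive probability. Translation invariance gives $\langle u_i-u_j\rangle=0$, so the left side of Eq. (29) exceeds $t$. Thus $1+H\ge ct^{3/2}$, which is Eq. (3) and bounds the widths from above.

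With probability at least $1/2$, a given sphere lies in a good cube. With the others fixed, its displacement is then uniform on a set of bounded diameter that contains a cube of fixed size directed towards $v$. This gives a conditional variance at least $c\varepsilon^2$ for its distance to any other sphere, and completes (i).

For (ii), use the elementary inequality

$$0\le|\mathbf R+z|-|\mathbf R|-\frac{\mathbf R\cdot z}{|\mathbf R|}\le\frac{|z|^2}{2|\mathbf R|}$$

with $z=\varepsilon(u_{\mathbf R}-u_0)$. Whether or not the two displacements are drawn independently, $\langle z\rangle=0$ and $\langle|z|^2\rangle\le C\varepsilon^2$. In the independent case we use $\langle|u_0|^2\rangle\le C$, which follows from Eq. (3) and $u_0=N^{-1}\sum_j(u_0-u_j)$.

For (iii), divide the range of $u_0$ into cubes of side $\tau/8$. Let $A_m$ be the corresponding events, with maps $T_m$, displacements $\xi^{(m)}$ and entropies $H_m$. The bound on $\langle|u_0|^2\rangle$ gives $\sum_m\mu(A_m)H_m\le C\ln(2/\tau)$.

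Draw $u$ and $u'$ independently from $\mu$, and let $m$ be the cell of $u'$. Then $T_m(u)$ has law $\mu$, and its component at the origin is within $\tau/4$ of $u_0'$. Comparing the pair $(T_m(u)_{\mathbf R},T_m(u)_0)$ with the independent pair $(u_{\mathbf R},u'_0)$ gives

$$W_1(p_{\mathbf R},p^0_{\mathbf R})\le a\varepsilon(\Delta_{\mathbf R}+\tau/4),\qquad\Delta_{\mathbf R}=\sum_m\mu(A_m)\langle|\xi^{(m)}_{\mathbf R}|\rangle.$$

Equations (6) and (25) imply $\sum_{\mathbf R}\Delta_{\mathbf R}^6\le B\ln^3(2/\tau)$. Hence $\Delta_{\mathbf R}>\tau/2$ for at most $B\tau^{-7}$ vectors, which proves (iii).

It remains to prove the lower bound in (iv). By monotonicity we may take $x$ large, with $x\le M/3$. Let $o$ be an end of $e$. Use $u^+$ from Eq. (20), with

$$z=u_o-u,\qquad y=t=x,\qquad\beta=1,\qquad\beta'=x^{-10}.$$

The support of $\omega$ has radius $O(x\ln x)$. With probability at least $1/2$, three conditions hold on this support and its neighbours:

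- $|z|\le x$, by Eq. (3);
- every $s_b\ge x^{-10}$, by Eqs. (10) and (13) with $x$ in place of $S$, together with the upper bound in Eq. (4);
- every cutoff involving these spheres has slack at least $M$, by Eq. (5).

No sphere moves by more than $5x/4$, so on this event $u^+\in\Omega$ and $h_e(u^+)>x$. The map $u\mapsto u^+$ is affine, with Jacobian $\prod_{i\ne o}(1-\omega_i)^3\ge e^{-Cx^3}$. Therefore $\mu(h_e>x)\ge\frac12e^{-Cx^3}$, and the proof is complete. ∎

The theorem accounts for much of the success of the RMN construction at high density. Its one approximate sum rule misplaces the first peak by only $O(\varepsilon^2)$, while the width of that peak is of order $\varepsilon$. In any thermodynamic limit at fixed density, (iii) gives $W_1(p_{\mathbf R},p^0_{\mathbf R})\to0$ as $|\mathbf R|\to\infty$, so the distant peaks do become those of $\tilde g_0$.

The Gaussian form, however, does not become exact even at close packing. Let $L\to\infty$, and then $\varepsilon\to0$ with $M=[\ln(1/\varepsilon)]^{1/5}$. Every limiting shape of the first peak obeys Eq. (4) for all $x$, which no truncated Gaussian does. Equation (15) gives the reason: one wide gap requires the dilation of a region of radius proportional to $x$. Magazinov and Peled [15] found an analogous tail exponent, equal to the dimension, for scalar random surfaces with steep convex potentials.

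Two limitations should be kept in mind. The densities covered are extremely close to $\rho_{cp}$ and the constants are not evaluated, so the theorem does not replace the RMN formulas for numerical work near melting. The restriction (2) is also part of the definition of the crystal. We have shown that it is rarely felt and does not set the peak widths, but not that it can be removed. Removing it, and admitting vacancies and stacking faults, would be needed for a proof that unconstrained hard spheres freeze.

---

[1] J. M. Kincaid and J. J. Weis, Mol. Phys. **34**, 931 (1977); Y. Choi, T. Ree and F. H. Ree, J. Chem. Phys. **95**, 7548 (1991).

[2] C. Rascón, L. Mederos and G. Navascués, Phys. Rev. E **54**, 1261 (1996); cond-mat/9605194.

[3] A. Jaiswal, A. S. Bharadwaj and Y. Singh, arXiv:1405.0561.

[4] S.-C. Lin, M. Oettel, J. M. Häring, R. Haussmann, M. Fuchs and G. Kahl, Phys. Rev. Lett. **127**, 085501 (2021). For density functionals near close packing, see B. Groh and B. Mulder, Phys. Rev. E **61**, 3811 (2000).

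[5] Z. W. Salsburg and W. W. Wood, J. Chem. Phys. **37**, 798 (1962); F. H. Stillinger and Z. W. Salsburg, J. Stat. Phys. **1**, 179 (1969).

[6] A. T. Gaál, arXiv:1911.02167.

[7] S. Adams, S. Buchholz, R. Kotecký and S. Müller, arXiv:1910.13564.

[8] O. Penrose and J. L. Lebowitz, J. Stat. Phys. **3**, 211 (1971).

[9] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973). Marginals of log-concave functions are log-concave.

[10] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford University Press, 2000), Chap. 3.

[11] A. Figalli, F. Maggi and A. Pratelli, Invent. Math. **182**, 167 (2010).

[12] D. Cordero-Erausquin, arXiv:1504.06147; B. Klartag, arXiv:1208.1125.

[13] Y. Brenier, Commun. Pure Appl. Math. **44**, 375 (1991); R. J. McCann, Adv. Math. **128**, 153 (1997).

[14] Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013). The statement used, due to Kesten, is that the exterior $*$-boundary of a finite $*$-connected subset of $\mathbb Z^3$ is connected through faces.

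[15] A. Magazinov and R. Peled, Ann. Probab. **50**, 735 (2022).
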